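\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sHML}{\ensuremath{\mathrm{sHML}}}
\newcommand{\sHMLnf}{\ensuremath{\mathrm{sHML}_{\mathrm{nf}}}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tru}{\mathsf{tt}}
\newcommand{\fls}{\mathsf{ff}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\req}{\mathsf{req}}
\newcommand{\ans}{\mathsf{ans}}
\newcommand{\rec}{\mathsf{rec}\,}
\newcommand{\gfp}{\mathsf{max}\,}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\syn}[1]{\llparenthesis\, #1\,\rrparenthesis}
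\newcommand{\io}[2]{\xrightarrow{#1\blacktriangleright #2}}
\newcommand{\step}[1]{\overset{#1}{\rightsquigarrow}}

\title{On Suppression Enforcement via Safe Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A suppression monitor keeps a running system within its specification by hiding some of its actions. Aceto, Cassar, Francalanza and Ing\'olfsd\'ottir proved that such monitors enforce every normalised formula of \sHML, the safety fragment of Hennessy--Milner logic with recursion and data. We give a short, self-contained proof of their theorem, in which soundness and transparency follow from one condition on the monitor alone. The same condition yields a monitor for every \sHML{} formula without normalisation. In general this monitor is not a finite transducer term. That is unavoidable: over infinite data, some \sHML{} formula is enforced by no such term.
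\end{abstract}

\section{Introduction}\label{sec:intro}

Runtime enforcement places a monitor between a system and its environment, and lets it alter the system's actions so that a given property holds~\cite{Schneider,Ligatti}. A \emph{suppression} monitor may only hide actions. It should be \emph{sound}, so that every monitored system has the property, and \emph{transparent}, so that a system which already has the property behaves as before.

Aceto, Cassar, Francalanza and Ing\'olfsd\'ottir~\cite{ACFI18} studied this problem for the branching-time logic \sHML. Their enforcement theorem~\cite[Theorem~14]{ACFI18} provides a sound and transparent transducer for every formula in normal form. Its proof analyses the formula three times, once for soundness and once for each direction of a bisimulation, and each analysis tracks the formula, the monitor and the system together. It also imports a coinductive characterisation of satisfaction, the closure of \sHML{} under silent transitions, and the reduction to guarded formulas. A second result~\cite[Theorem~18]{ACFI18} asserts that every formula has a normal form, which would make all of \sHML{} enforceable. That result has since been found to be mistaken in the presence of data~\cite{Data25}.

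We connect formulas and monitors through the set of \emph{safe traces} of a formula. A monitor \emph{filters} this set if it lets an action through exactly when its output so far, extended by that action, is safe. Our contributions are as follows.
\begin{description}
\item[Correctness:] A monitor that filters the safe traces of a formula is sound and transparent for it (Proposition~\ref{prop:filter}). The proof inspects the syntax of neither.
\item[Synthesis:] The transducers of~\cite{ACFI18} are filters, by a one-step check that involves no system. This proves the enforcement theorem in full, for the same synthesis function and for arbitrary data and systems (Theorem~\ref{thm:main}). None of the three imported results is needed.
\item[Expressiveness:] A subset construction gives a filter for every \sHML{} formula. It can be written as a transducer if there are finitely many actions or no data is passed between modalities (Theorem~\ref{thm:all}). The unrestricted claim that transducers enforce all of \sHML{} is false (Theorem~\ref{thm:no}).
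\end{description}

\noindent\textbf{Structure of the paper:} Sections~\ref{sec:prelim} and~\ref{sec:model} recall the setting of~\cite{ACFI18}. Sections~\ref{sec:enf} and~\ref{sec:syn} contain the whole proof of the enforcement theorem. Section~\ref{sec:beyond} turns to formulas that are not normalised, with details in Appendix~\ref{app}. Section~\ref{sec:conc} reviews earlier work.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{The Model:} Systems $p,q\in\Sys$ are states of a labelled transition system (LTS) with visible actions $\alpha\in\Act$ and a silent action $\tau$. We let $\mu$ range over $\Act\cup\{\tau\}$ and write $\sim$ for strong bisimilarity. A weak transition $p\xRightarrow{\alpha}q$ is an $\alpha$-transition with any number of $\tau$-transitions before and after it. The set $\Tr(p)\subseteq\Act^*$ consists of the visible traces of the finite runs of $p$. For $K\subseteq\Act^*$ and a trace $t$, put $K/t=\{u\mid tu\in K\}$. Clearly $\epsilon\in\Tr(p)$, and
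\begin{equation}\label{eq:tr}
p\xrightarrow{\tau}q\ \text{ implies }\ \Tr(q)\subseteq\Tr(p),
\qquad
p\xRightarrow{\alpha}q\ \text{ implies }\ \Tr(q)\subseteq\Tr(p)/\alpha .
\end{equation}

\noindent\textbf{The Logic:} A \emph{symbolic action}, or \emph{guard}, $\eta=\{\pi,c\}$ consists of a pattern $\pi$ and a condition $c$, which we omit when it is $\mathsf{true}$. The pattern may contain values, data variables $d$, and binders $(d)$. The scope of a binder is $c$ together with whatever the guard prefixes. For closed $\eta$, we write $\eta(\alpha)=\sigma$, and say that $\eta$ \emph{matches} $\alpha$, if matching $\pi$ against $\alpha$ returns the substitution $\sigma$ and $c\sigma$ is true. Here $\sigma$ maps the binders to components of $\alpha$, such as its port and payload. It satisfies $\underline{\pi}\sigma=\alpha$, where $\underline\pi$ is $\pi$ with each $(d)$ replaced by $d$.

The formulas of \sHML{} are given by the following grammar, where $I$ is finite:
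\[
\varphi,\psi ::= \tru \mid \fls \mid \textstyle\bigwedge_{i\in I}\varphi_i \mid [\eta]\varphi \mid X \mid \gfp X.\varphi .
\]
Given a valuation $\rho$ from logical variables to sets of systems, they denote
\begin{gather*}
\sem{\tru,\rho}=\Sys,\qquad \sem{\fls,\rho}=\varnothing,\qquad \sem{X,\rho}=\rho(X),\qquad
\sem{\textstyle\bigwedge_i\varphi_i,\rho}=\bigcap_i\sem{\varphi_i,\rho},\\
\sem{[\eta]\varphi,\rho}=\{p\mid p\xRightarrow{\alpha}q\text{ and }\eta(\alpha)=\sigma\text{ imply }q\in\sem{\varphi\sigma,\rho}\},\\
\sem{\gfp X.\varphi,\rho}=\textstyle\bigcup\{S\mid S\subseteq\sem{\varphi,\rho[X\mapsto S]}\}.
\end{gather*}
A formula is \emph{closed} if it has no free logical or data variables, and we then drop $\rho$. The only fact about the logic that we take for granted is the fixpoint law: a closed formula $\gfp X.\varphi$ has the same meaning as its \emph{unfolding} $\varphi\{\gfp X.\varphi/X\}$~\cite{Tarski,Kozen}.

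\begin{example}\label{ex:run}
We borrow the running example of~\cite{ACFI18}, in which a request on a port other than $j$ may not be repeated straight away:
\[
\varphi_1=\gfp X.[\{(d)?\req,\,d\neq j\}]\bigl([\{d!\ans\}]X\wedge[\{d?\req\}]\fls\bigr).
\]
\end{example}

\section{The Operational Model}\label{sec:model}

A \emph{monitor} is a state of an LTS with labels $\gamma\blacktriangleright\mu$, where $\gamma\in\Act\cup\{\bullet\}$. Such a transition reads $\gamma$ and outputs $\mu$. It is an \emph{insertion} if $\gamma=\bullet$. The monitors used in~\cite{ACFI18} are the \emph{transducers}, that is, the closed finite terms of the grammar
\[
m ::= \id \mid \{\pi,c,\pi'\}.m \mid \textstyle\sum_{i\in I}m_i \mid \rec x.m \mid x .
\]
Here $\pi$ may also be $\bullet$, and $\pi'$ is $\tau$ or a pattern without binders. Their transitions are generated by the rules
\[
\frac{}{\id\io{\alpha}{\alpha}\id}\qquad
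\frac{\{\pi,c\}(\gamma)=\sigma}{\{\pi,c,\pi'\}.m\io{\gamma}{\pi'\sigma}m\sigma}\qquad
\frac{m_j\io{\gamma}{\mu}m'\quad j\in I}{\sum_{i\in I} m_i\io{\gamma}{\mu}m'}\qquad
\frac{m\{\rec x.m/x\}\io{\gamma}{\mu}m'}{\rec x.m\io{\gamma}{\mu}m'}.
\]

An \emph{$\alpha$-move} of a monitor $m$ is a transition $m\io{\alpha}{\mu}m'$. If $m$ has no such transition and no insertion, it has instead a \emph{default} $\alpha$-move, with output $\alpha$ and target $\id$. So a monitor without insertions has a move for every action. A move \emph{passes} $\alpha$ if its output is $\alpha$, and \emph{suppresses} $\alpha$ if its output is $\tau$. A \emph{suppression monitor} never does anything else.

The monitored system $m[p]$ has exactly the following transitions:
\begin{enumerate}
\item[(I1)] $m[p]\xrightarrow{\tau}m[p']$, if $p\xrightarrow{\tau}p'$;
\item[(I2)] $m[p]\xrightarrow{\mu}m'[p']$, if $p\xrightarrow{\alpha}p'$ and $m$ has an $\alpha$-move with output $\mu$ and target $m'$;
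\item[(I3)] $m[p]\xrightarrow{\mu}m'[p]$, if $m\io{\bullet}{\mu}m'$.
\end{enumerate}
This is the instrumentation of~\cite{ACFI18}, with its rules \textsc{iTrn} and \textsc{iTer} stated together as (I2).

\section{Enforceability via Safe Traces}\label{sec:enf}

\begin{definition}[Enforcement~\cite{ACFI18}]\label{def:enf}
A monitor $m$ \emph{enforces} a closed formula $\varphi$ if it is
\begin{itemize}
\item \emph{sound}: if $\varphi$ is satisfiable, then $m[p]\in\sem{\varphi}$ for every $p$; and
\item \emph{transparent}: $m[p]\sim p$ for every $p\in\sem{\varphi}$.
\end{itemize}
A logic is \emph{enforceable} if each of its closed formulas is enforced by some transducer.
\end{definition}

We replace these two requirements by one that mentions no systems. To do so, we read a formula as a nondeterministic automaton that searches for $\fls$.

\begin{definition}[Safe Traces]\label{def:safe}
Closed formulas take the following \emph{steps}, of which the first two are silent:
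\begin{gather*}
\textstyle\bigwedge_{i\in I}\varphi_i\step{\epsilon}\varphi_j\quad(j\in I),\qquad\qquad
\gfp X.\varphi\step{\epsilon}\varphi\{\gfp X.\varphi/X\},\\
[\eta]\varphi\step{\alpha}\varphi\sigma\quad(\eta(\alpha)=\sigma),\qquad\qquad
\fls\step{\alpha}\fls .
\end{gather*}
A trace $t$ is \emph{safe} for $\varphi$ if no path labelled $t$ leads from $\varphi$ to $\fls$. We write $L(\varphi)$ for the set of safe traces.
\end{definition}

The loop on $\fls$ makes $L(\varphi)$ prefix-closed. Looking at the first step of a path, we see that $L(\tru)=\Act^*$, $L(\fls)=\varnothing$ and $L(\bigwedge_i\varphi_i)=\bigcap_i L(\varphi_i)$, that unfolding preserves $L$, and that
\begin{equation}\label{eq:box}
\epsilon\in L([\eta]\varphi),\qquad
L([\eta]\varphi)/\alpha=
\begin{cases}
L(\varphi\sigma)&\text{if }\eta(\alpha)=\sigma,\\
\Act^*&\text{if $\eta$ does not match $\alpha$.}
\end{cases}
\end{equation}

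\begin{lemma}[Trace Characterisation]\label{lem:trace}
For every closed $\varphi\in\sHML$, we have $p\in\sem\varphi$ iff $\Tr(p)\subseteq L(\varphi)$.
\end{lemma}

\begin{proof}
Suppose that $p\in\sem\varphi$ and that some $t\in\Tr(p)$ labels a path from $\varphi$ to $\fls$. Follow this path alongside a run of $p$ with trace $t$. Satisfaction is preserved when the formula takes a silent step, and also when it takes an $\alpha$-step while the system takes a weak $\alpha$-transition. So some system satisfies $\fls$, which is impossible.

Conversely, put $S(\psi)=\{p\mid\Tr(p)\subseteq L(\psi)\}$. Let $\varphi$ have no free data variables, and let $\theta$ map logical variables to closed formulas. We show that
\[
S(\varphi\theta)\subseteq\sem{\varphi,S\circ\theta}
\]
by induction on the number of logical constructs in $\varphi$, which data substitutions do not change. The cases of $\tru$, $\fls$, variables and conjunctions are immediate.

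For $[\eta]\varphi$, let $p\in S(([\eta]\varphi)\theta)$, $p\xRightarrow{\alpha}q$ and $\eta(\alpha)=\sigma$. Then $q\in S(\varphi\sigma\theta)$ by \eqref{eq:tr} and \eqref{eq:box}, so $q\in\sem{\varphi\sigma,S\circ\theta}$ by induction.

For $\gfp X.\varphi$, let $\psi=(\gfp X.\varphi)\theta$ and $\theta'=\theta[X\mapsto\psi]$. The unfolding of $\psi$ is $\varphi\theta'$, so by induction
\[
S(\psi)=S(\varphi\theta')\subseteq\sem{\varphi,(S\circ\theta)[X\mapsto S(\psi)]}.
\]
Thus $S(\psi)$ is one of the sets whose union is $\sem{\gfp X.\varphi,S\circ\theta}$.
\end{proof}

\begin{definition}[Filters]\label{def:filter}
A \emph{filter relation} is a set $F$ of pairs $(m,K)$, where $m$ is a monitor without insertions and $\epsilon\in K\subseteq\Act^*$, such that for each pair and each $\alpha$-move of $m$, with target $m'$:
\begin{itemize}
\item if $\alpha\in K$, the move passes $\alpha$ and $(m',K/\alpha)\in F$;
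\item if $\alpha\notin K$, the move suppresses $\alpha$ and $(m',K)\in F$.
\end{itemize}
We say that $m$ \emph{filters} $K$ if $(m,K)$ belongs to a filter relation.
\end{definition}

\begin{proposition}[Filters Enforce]\label{prop:filter}
If $m$ filters $L(\varphi)$, then $m$ enforces $\varphi$.
\end{proposition}

\begin{proof}
Filters have no insertions, so only (I1) and (I2) apply.

\emph{Soundness.} Along a run of $m[p]$, a $\tau$-transition leaves the filtered set $K$ unchanged, and an $\alpha$-transition turns it into $K/\alpha$. After a run with trace $t$, the monitor therefore filters $L(\varphi)/t$. This set contains $\epsilon$, so $t\in L(\varphi)$. Hence $m[p]\in\sem\varphi$ by Lemma~\ref{lem:trace}.

\emph{Transparency.} Relate $n[q]$ to $q$ whenever $n$ filters some $K\supseteq\Tr(q)$. For such a pair, every visible action $\alpha$ that $q$ can perform lies in $K$. So all $\alpha$-moves of $n$ pass $\alpha$, and there is at least one. Consequently every transition $q\xrightarrow{\mu}q'$ gives a transition $n[q]\xrightarrow{\mu}n'[q']$, and every transition of $n[q]$ arises in this way. Here $n'$ filters $K$ if $\mu=\tau$, and $K/\mu$ otherwise, so $n'[q']$ is related to $q'$ by \eqref{eq:tr}. The relation is thus a strong bisimulation. By Lemma~\ref{lem:trace}, it relates $m[p]$ to $p$ whenever $p\in\sem\varphi$.
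\end{proof}

\section{Synthesising Filters}\label{sec:syn}

We recall the normal form and the synthesis function of~\cite{ACFI18}.

\begin{definition}[Normal Form]\label{def:nf}
The logic \sHMLnf{} consists of the formulas
\[
\varphi ::= \tru\mid\fls\mid\textstyle\bigwedge_{i\in I}[\eta_i]\varphi_i\mid X\mid\gfp X.\varphi
\]
that meet two conditions:
\begin{enumerate}
\item[(N1)] no action matches two guards of the same conjunction, whatever values the enclosing guards bind;
\item[(N2)] in every subformula $\gfp X.\varphi$, the variable $X$ is free in $\varphi$.
\end{enumerate}
\end{definition}

\begin{definition}[Synthesis]\label{def:syn}
Associate a recursion variable $x$ with each logical variable $X$, let $y$ be fresh, and put
\begin{gather*}
\syn{\tru}=\syn{\fls}=\id,\qquad \syn{X}=x,\qquad \syn{\gfp X.\varphi}=\rec x.\syn{\varphi},\\
\syn{{\textstyle\bigwedge_{i\in I}}[\{\pi_i,c_i\}]\varphi_i}=\rec y.\sum_{i\in I}
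\begin{cases}
\{\pi_i,c_i,\tau\}.y&\text{if }\varphi_i=\fls,\\
\{\pi_i,c_i,\underline{\pi_i}\}.\syn{\varphi_i}&\text{otherwise.}
\end{cases}
\end{gather*}
\end{definition}

\begin{example}
Take $\varphi_1$ from Example~\ref{ex:run} and a port $i\ne j$. After passing $i?\req$, the transducer $\syn{\varphi_1}$ becomes
\[
\rec y.\bigl(\{i!\ans,\mathsf{true},i!\ans\}.\syn{\varphi_1}+\{i?\req,\mathsf{true},\tau\}.y\bigr).
\]
It now suppresses only $i?\req$, which is the only action that would make its output unsafe.
\end{example}

\begin{theorem}[Enforcement]\label{thm:main}
For every closed $\varphi\in\sHMLnf$, the suppression transducer $\syn\varphi$ enforces $\varphi$. In particular, \sHMLnf{} is enforceable.
\end{theorem}

\begin{proof}
For $\varphi=\fls$, both requirements of Definition~\ref{def:enf} are vacuous. Otherwise, combine Proposition~\ref{prop:filter} with Proposition~\ref{prop:syn} below.
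\end{proof}

\begin{proposition}[Synthesis Yields Filters]\label{prop:syn}
The pairs $(\syn\varphi,L(\varphi))$, for closed $\varphi\in\sHMLnf$ other than $\fls$, form a filter relation.
\end{proposition}

\begin{proof}
Synthesised transducers have no insertions. Substituting values for data variables, or a closed fixpoint formula for a logical variable, does not affect the tests $\varphi_i=\fls$ in Definition~\ref{def:syn}. So synthesis commutes with both kinds of substitution. By the rule for $\mathsf{rec}$, unfolding a closed fixpoint formula therefore leaves the transitions of its transducer unchanged. Unfolding also preserves $L$ and the normal form.

Write $\varphi=\gfp X_1.\cdots\gfp X_k.\psi$, where $k\geq0$ and $\psi$ is not a fixpoint. By (N2), either $\varphi$ is $\tru$ or $\gfp X.X$, or else $\psi$ is a conjunction. In the first two cases $L(\varphi)=\Act^*$, and every move passes its action and leads to $\id=\syn\tru$, as required. (The term $\rec x.x$ has only default moves.)

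In the last case, after $k$ unfoldings we may assume that $\varphi=\bigwedge_i[\eta_i]\varphi_i$. By \eqref{eq:box} we have $\epsilon\in L(\varphi)$, which is now established for every pair. Fix an action $\alpha$. By (N1) and \eqref{eq:box}, there are three possibilities.
\begin{itemize}
\item No guard matches $\alpha$. Then $L(\varphi)/\alpha=\Act^*=L(\tru)$, so $\alpha\in L(\varphi)$. The only $\alpha$-move is the default one, which passes $\alpha$ and leads to $\syn\tru$.
\item $\eta_j(\alpha)=\sigma$ and $\varphi_j=\fls$. Then $L(\varphi)/\alpha=\varnothing$, so $\alpha\notin L(\varphi)$. The only $\alpha$-move suppresses $\alpha$ and leads back to $\syn\varphi$.
\item $\eta_j(\alpha)=\sigma$ and $\varphi_j\neq\fls$. Then $L(\varphi)/\alpha=L(\varphi_j\sigma)$. As $\varphi_j\sigma$ is closed, normalised and not $\fls$, this set contains $\epsilon$, so $\alpha\in L(\varphi)$. The only $\alpha$-move passes $\alpha$ and leads to $\syn{\varphi_j}\sigma=\syn{\varphi_j\sigma}$.\qedhere
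\end{itemize}
\end{proof}

\section{Enforcement without Normalisation}\label{sec:beyond}

Enforcement depends only on the meaning of a formula, so Theorem~\ref{thm:main} covers every formula that has an equivalent normal form. A filter can also be built without finding one.

For a set $\Gamma$ of closed formulas, put $L(\Gamma)=\bigcap_{\varphi\in\Gamma}L(\varphi)$. Let $\Gamma_\alpha$ be the set of formulas reached from members of $\Gamma$ by silent steps followed by one $\alpha$-step. Definition~\ref{def:safe} gives $L(\Gamma_\alpha)=L(\Gamma)/\alpha$.

\begin{definition}[Subset Monitor]
Sets of closed formulas form a suppression monitor with the transitions
\[
\Gamma\io{\alpha}{\alpha}\Gamma_\alpha\quad\text{if }\epsilon\in L(\Gamma_\alpha),
\qquad\qquad
\Gamma\io{\alpha}{\tau}\Gamma\quad\text{otherwise.}
\]
\end{definition}

A formula reaches only finitely many formulas by silent steps (Lemma~\ref{lem:closure}). So the states reachable from $\{\varphi\}$ are finite sets, and their transitions are computable whenever matching is.

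\begin{theorem}[Direct Enforcement]\label{thm:all}
Every closed $\varphi\in\sHML$ is enforced by the suppression monitor $\{\varphi\}$. It is also enforced by a suppression transducer if
\begin{enumerate}
\item[(a)] $\Act$ is finite, or
\item[(b)] each data variable of $\varphi$ is used only in the condition of the guard that binds it.
\end{enumerate}
For (b) we assume, as the normalisation procedure of~\cite{ACFI18} does, that Boolean combinations of closed guards can be expressed as finite unions of closed guards.
\end{theorem}

\begin{proof}
If $\epsilon\notin L(\varphi)$, then $\varphi$ is unsatisfiable by Lemma~\ref{lem:trace}, and every monitor enforces it. Otherwise Proposition~\ref{prop:filter} applies, since the pairs $(\Gamma,L(\Gamma))$ with $\epsilon\in L(\Gamma)$ form a filter relation by construction. Under (a) or (b), finitely many states are reachable from $\{\varphi\}$, and Appendix~\ref{app:finite} writes them out as a term.
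\end{proof}

Some restriction is needed if the monitor is to be a transducer. The following formula says that, in an initial sequence of requests, no port is used twice:
\[
\varphi_{\neq}=\gfp X.[\{(d)?\req\}]\Bigl(X\wedge\gfp Y.\bigl([\{d?\req\}]\fls\wedge[\{(e)?\req\}]Y\bigr)\Bigr).
\]
We write $t.\nil$ for the system that performs the trace $t$ and stops.

\begin{theorem}[Non-Enforceability]\label{thm:no}
Suppose that $\Act$ contains $i?\req$ for infinitely many ports $i$, and that $\Sys$ contains every system $t.\nil$. Then no transducer enforces $\varphi_{\neq}$, even if it may insert and replace actions.
\end{theorem}

An enforcer would have to remember the set of ports used so far, whereas a transducer stores a bounded number of values. Appendix~\ref{app:no} gives the proof.

\section{Conclusion}\label{sec:conc}

The enforcement theorem rests on three facts: satisfaction is inclusion in the safe traces, a filter for these traces is sound and transparent, and the synthesised transducers are filters. Only the third depends on the normal form or on the syntax of transducers. Once that syntax is set aside, suppression suffices for all of \sHML.

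\paragraph{Related Work.}
The framework, the normal form, the synthesis function and the statement of Theorem~\ref{thm:main} are due to Aceto et al.~\cite{ACFI18}, who develop them further in~\cite{ACFI21,ACFI23,Bidir}. Our bisimulation is a version of theirs with formulas replaced by sets of traces. Their function \emph{after}, used for trace transparency in~\cite{ACFI18} and defined for all guarded formulas in~\cite{Bidir}, is the counterpart of $\Gamma\mapsto\Gamma_\alpha$. They use traces in~\cite{ACFI21} to compare monitored systems with controlled ones.

Lemma~\ref{lem:trace} is known in substance, and we proved it to keep the argument self-contained. It is a form of the violating-trace semantics of Francalanza and Seychell~\cite{FS15}, adapted in~\cite[Section~6]{ACFI18}, and is close to the results on testing and monitoring \sHML{} in~\cite{AI99,FAI17}. Blocking the actions that would leave a safety language is the classical idea of linear-time enforcement~\cite{Schneider,Ligatti}, and the sets $K/t$ are Brzozowski's derivatives~\cite{Brz}. What we add is the use of this idea as the single invariant behind both branching-time requirements.

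Theorem~\ref{thm:all} uses the subset construction~\cite{RS} and the standard conversion of a finite graph into a recursive term~\cite{Milner}. Determinisation of \sHML{} and of its detection monitors over finitely many actions is studied in~\cite{Det}. The mistake in the normalisation theorem was reported by Aceto, Achilleos, Attard, Exibard, Francalanza, Ing\'olfsd\'ottir and Lehtinen~\cite{Data25}. Theorem~\ref{thm:no} shows that enforceability by transducers fails as well. It uses the familiar observation that bounded memory cannot check that values are pairwise distinct (cf.~\cite{KF}).

\paragraph{Future Work.}
Theorems~\ref{thm:main} and~\ref{thm:all} give sufficient conditions for a formula to be enforced by a transducer. We leave open an exact description of these formulas.

\begin{thebibliography}{99}\small

\bibitem{Data25} L.~Aceto, A.~Achilleos, D.~P.~Attard, L.~Exibard, A.~Francalanza, A.~Ing\'olfsd\'ottir and K.~Lehtinen. Monitorability for the modal mu-calculus over systems with data: From practice to theory. arXiv:2506.06172, 2025.

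\bibitem{Det} L.~Aceto, A.~Achilleos, A.~Francalanza, A.~Ing\'olfsd\'ottir and S.~\"O.~Kjartansson. Determinizing monitors for HML with recursion. arXiv:1611.10212, 2016.

\bibitem{ACFI18} L.~Aceto, I.~Cassar, A.~Francalanza and A.~Ing\'olfsd\'ottir. On runtime enforcement via suppressions. In \emph{CONCUR 2018}, LIPIcs 118, article 34. Version with proofs: arXiv:1807.01004.

\bibitem{ACFI21} L.~Aceto, I.~Cassar, A.~Francalanza and A.~Ing\'olfsd\'ottir. Comparing controlled system synthesis and suppression enforcement. \emph{Int. J. Softw. Tools Technol. Transf.}, 23(4):601--614, 2021.

\bibitem{ACFI23} L.~Aceto, I.~Cassar, A.~Francalanza and A.~Ing\'olfsd\'ottir. On first-order runtime enforcement of branching-time properties. \emph{Acta Informatica}, 60(4):385--451, 2023.

\bibitem{Bidir} L.~Aceto, I.~Cassar, A.~Francalanza and A.~Ing\'olfsd\'ottir. Bidirectional runtime enforcement of first-order branching-time properties. \emph{Log. Methods Comput. Sci.}, 19(1):14:1--14:44, 2023.

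\bibitem{AI99} L.~Aceto and A.~Ing\'olfsd\'ottir. Testing Hennessy--Milner logic with recursion. In \emph{FoSSaCS 1999}, LNCS 1578, pages 41--55.

\bibitem{Brz} J.~A.~Brzozowski. Derivatives of regular expressions. \emph{J. ACM}, 11(4):481--494, 1964.

\bibitem{FAI17} A.~Francalanza, L.~Aceto and A.~Ing\'olfsd\'ottir. Monitorability for the Hennessy--Milner logic with recursion. \emph{Formal Methods Syst. Des.}, 51(1):87--116, 2017.

\bibitem{FS15} A.~Francalanza and A.~Seychell. Synthesising correct concurrent runtime monitors. \emph{Formal Methods Syst. Des.}, 46(3):226--261, 2015.

\bibitem{KF} M.~Kaminski and N.~Francez. Finite-memory automata. \emph{Theor. Comput. Sci.}, 134(2):329--363, 1994.

\bibitem{Kozen} D.~Kozen. Results on the propositional $\mu$-calculus. \emph{Theor. Comput. Sci.}, 27:333--354, 1983.

\bibitem{Ligatti} J.~Ligatti, L.~Bauer and D.~Walker. Edit automata: Enforcement mechanisms for run-time security policies. \emph{Int. J. Inf. Secur.}, 4:2--16, 2005.

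\bibitem{Milner} R.~Milner. A complete inference system for a class of regular behaviours. \emph{J. Comput. Syst. Sci.}, 28(3):439--466, 1984.

\bibitem{RS} M.~O.~Rabin and D.~Scott. Finite automata and their decision problems. \emph{IBM J. Res. Dev.}, 3(2):114--125, 1959.

\bibitem{Schneider} F.~B.~Schneider. Enforceable security policies. \emph{ACM Trans. Inf. Syst. Secur.}, 3(1):30--50, 2000.

\bibitem{Tarski} A.~Tarski. A lattice-theoretical fixpoint theorem and its applications. \emph{Pacific J. Math.}, 5(2):285--309, 1955.

\end{thebibliography}

\appendix

\section{Proving the Results on Finite Terms}\label{app}

This appendix serves Section~\ref{sec:beyond} only. Theorem~\ref{thm:main} does not depend on it.

Let $E$ be a closed formula or a transducer, with its bound variables renamed apart. For an occurrence $v$ of a subterm of $E$, obtain $\hat v$ by repeatedly replacing each free logical or recursion variable by the subterm of $E$ that binds it. This terminates, because each replacement introduces only variables that are bound further out.

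\begin{lemma}[Reachable Terms]\label{lem:closure}
Every formula reached from $E$ by steps, and every transducer other than $\id$ reached from $E$ by moves, has the form $\hat v\sigma$. Here $\sigma$ maps the free data variables of $\hat v$ to components of the actions read on the way.
\end{lemma}

\begin{proof}
The term $E$ has this form. Consider any $\hat v\sigma$. A variable and its binding subterm give the same $\hat v$, so we may assume that $v$ is not a variable.
\begin{itemize}
\item If $v$ is a fixpoint or a recursion with body $w$, then $\hat v\sigma$ unfolds to $\hat w\sigma$.
\item If $v$ is a conjunction or a sum of terms $w_i$, then the operands of $\hat v\sigma$ are the $\hat w_i\sigma$.
\item If $v$ is a necessity or a prefix with continuation $w$, then reading $\alpha$ leads to $\hat w\sigma'$, where $\sigma'$ extends $\sigma$ by components of $\alpha$.
\end{itemize}
Apart from the loop on $\fls$ and moves to $\id$, every step or move is a finite sequence of these operations.
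\end{proof}

\subsection{Proving the Finite Cases of Theorem~\ref{thm:all}}\label{app:finite}

Assume that $\epsilon\in L(\varphi)$. By Lemma~\ref{lem:closure}, finitely many formulas are reachable from $\varphi$: under (a) there are finitely many values, and under (b) no $\hat v$ has a free data variable. So finitely many states $\Gamma$ are reachable from $\{\varphi\}$.

Choose closed guards $\{\pi_k,c_k\}$, for $1\le k\le r$, that cover $\Act$ and have the following property. Each reachable $\Gamma$ either passes all the actions matching the $k$th guard or suppresses them all, with one common target $\Gamma^k$. Under (a), take one guard for each action. Under (b), the set $\Gamma_\alpha$ depends only on which guards of $\varphi$ match $\alpha$. This splits $\Act$ into finitely many Boolean combinations of guards, each of which is a finite union of guards by assumption.

Let $o(\Gamma,k)$ be $\underline{\pi_k}$ if $\Gamma$ passes these actions, and $\tau$ otherwise. For a set $H$ of states, define
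\[
T_H(\Gamma)=
\begin{cases}
y_\Gamma&\text{if }\Gamma\in H,\\
\rec y_\Gamma.\sum_{k=1}^{r}\{\pi_k,c_k,o(\Gamma,k)\}.T_{H\cup\{\Gamma\}}(\Gamma^k)&\text{otherwise.}
\end{cases}
\]
The recursion terminates because $H$ grows within a finite set. In the transducer $T_\varnothing(\{\varphi\})$, label each occurrence of $T_H(\Gamma)$ by $\Gamma$. A variable then has the same label as its binder. So if $v$ has label $\Gamma$, every $\alpha$-move of $\hat v$ has the same output as the $\alpha$-move of $\Gamma$, and leads to some $\hat w$ with $w$ labelled by the target of that move. The pairs $(\hat v,L(\Gamma))$ therefore form a filter relation, and Proposition~\ref{prop:filter} applies.\qed

\subsection{Proving Theorem~\ref{thm:no}}\label{app:no}

All traces in this proof are sequences of requests. By Definition~\ref{def:safe}, such a trace is safe for $\varphi_{\neq}$ exactly when its ports are pairwise distinct. By Lemma~\ref{lem:trace}, the system $t.\nil$ satisfies $\varphi_{\neq}$ for every safe $t$. In particular, $\varphi_{\neq}$ is satisfiable.

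Suppose that a transducer $m$ enforces $\varphi_{\neq}$. For each safe $t$ we construct a transducer $m_t$, reached from $m$ by moves that pass the actions of $t$. Put $m_\epsilon=m$, and suppose that $m_t$ is given. By (I2), the system $m[tu.\nil]$ performs $t$, without silent transitions, and becomes $m_t[u.\nil]$. If $tu$ is safe, transparency therefore gives
\[
m_t[u.\nil]\sim u.\nil .
\]
Taking $u=\epsilon$ shows that $m_t$ has no insertions. Taking $u=\alpha$ then shows that $m_t$ has a move that passes $\alpha$ whenever $t\alpha$ is safe. Let $m_{t\alpha}$ be the target of such a move.

Conversely, if $m_t$ can pass a request $\alpha$, then $t\alpha$ is a trace of $m[t\alpha.\nil]$, and so is safe by soundness and Lemma~\ref{lem:trace}. Thus $m_t$ can pass $i?\req$ exactly when $i$ does not occur in $t$, which means that $m_t$ determines the set of ports in $t$.

Now fix $n$ ports. Listing each subset of them as a trace $t$ gives $2^n$ distinct transducers $m_t$. If $m$ has $s$ subterm occurrences and $b$ data binders, Lemma~\ref{lem:closure} allows at most $1+s(n+1)^b$ of these, since the only components read are the $n$ ports and $\req$. For large $n$ this is a contradiction.\qed

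\end{document}
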